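# Euclid's lemma for transfer systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamyk, Balchin, Barrero, Scheirer, Wisdom and Zapata Castro proved that all minimal generating sets of a transfer system have the same size. We give a half-page proof from the axioms. It shows more: a transfer system contains explicit disjoint blocks, and a subset generates it exactly when it meets every block. We also give short proofs of their other three headline theorems. The same arguments settle their conjectures on the complexity of square-free cyclic groups and of elementary abelian groups.

## 1. Introduction

Let $G$ be a finite group. An *arrow* is a pair $(K,H)$ of subgroups with $K\le H$. It is an *identity* if $K=H$. The *composite* of $(K,L)$ and $(L,H)$ is $(K,H)$. We say that
$$(K,L)\ \textit{divides}\ (X,Y)\qquad\text{if } L\le Y \text{ and } K=X\cap L .$$
In the usual language, $(K,L)$ is a *restriction* of $(X,Y)$. Divisibility is a partial order, preserved by conjugation.

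A *transfer system* is a set of arrows that contains the identities and is closed under composition, conjugation and passing to divisors. Write $\langle S\rangle$ for the smallest transfer system containing $S$. A *basis* of a transfer system $T$ is an inclusion-minimal set $S$ with $\langle S\rangle=T$.

The main theorem of [A] is the following.

> **Theorem A.** For every finite group $G$ and every transfer system $T$ for $G$, all bases of $T$ have the same cardinality $\mathfrak m(T)$.

### Previous work

The only proof I know for general $G$ is the original one [A, 2.9–2.14], which later papers quote [CG, S]. It starts from Rubin's explicit construction of $\langle S\rangle$ [R]. It filters two given bases by the number of prime factors in the order of the source, and shows that corresponding stages generate the same system. On each layer it then defines a relation by relative generation, proves that this is an equivalence relation, and proves that each class has one element from each basis.

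For $G=C_{p^n}$, Sulyma [S, Lemma 2.3] shows directly that a basis has one arrow for each source of a non-identity arrow of $T$.

Luo and Rognerud [LR] prove that the lattice of transfer systems is semidistributive, which singles out one canonical generating set. Semidistributivity alone does not give Theorem A. For example, the top of the weak order on $S_4$ is an irredundant join of the three atoms, and also of the two join-irreducibles $2413$ and $1324$.

### What is new

Section 2 is a complete proof of Theorem A. It uses no description of $\langle S\rangle$, no rank function or filtration, and no comparison of two bases. It rests on one observation, an analogue of Euclid's lemma, and it lists all the bases.

The later sections are not needed for Theorem A. They treat the *width* of $G$, which is $\mathfrak m$ of the system of all arrows, and the *complexity* $\mathfrak c(G)=\max_T\mathfrak m(T)$.

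- Section 3 reads off the width [A, Theorem B].
- Section 5 proves [A, Theorem C], including the determination of the largest rainbows. One exchange argument replaces the eight operations and the flowchart used there. We also show that the lower bound is an equality, as conjectured in [A].
- Section 6 computes $\mathfrak c(C_{p^nq})$ [A, Theorem D]. A labelling replaces three inductions.
- Section 7 proves the conjecture of [A, §8.2] on elementary abelian groups.

No proof below depends on a cited result.

## 2. Proof of Theorem A

Fix a transfer system $T$. Call a non-identity arrow of $T$ *irreducible* if it is not a composite of two non-identity arrows of $T$. Since $G$ is finite, every non-identity arrow of $T$ is a composite of irreducibles.

**Euclid's lemma.** *If an irreducible divides a composite of arrows of $T$, then it divides one of the factors.*

*Proof.* Let the irreducible $(K,L)$ divide the composite of $(X_0,X_1),\dots,(X_{r-1},X_r)\in T$. The arrow $(X_{i-1}\cap L,\,X_i\cap L)$ divides $(X_{i-1},X_i)$, so it lies in $T$. These arrows compose to $(X_0\cap L,\,X_r\cap L)=(K,L)$. By irreducibility, one of them equals $(K,L)$. ∎

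Let $B$ be the set of irreducibles that divide no other irreducible. It is closed under conjugation, and every irreducible divides a member of $B$. For $b\in B$ define the *block*
$$T_b=\{a\in T:\ \text{some conjugate of } b \text{ divides } a\}.$$
It contains $b$ and depends only on the conjugacy class of $b$. It contains no identity, since only identities divide identities.

**Theorem 1.**

1. *Blocks of non-conjugate members of $B$ are disjoint.*
2. *A set $S\subseteq T$ generates $T$ if and only if it meets every block.*

*Hence the bases of $T$ are exactly the sets formed by choosing one arrow from each block. Every basis therefore has $|B/G|$ elements, where $B/G$ is the set of conjugacy classes in $B$.*

*Proof.* (1) It suffices to show that a non-identity $a\in T$ has at most one divisor in $B$. Fix a factorization of $a$ into irreducibles $(X_0,X_1),\dots,(X_{r-1},X_r)$, and let $b\in B$ divide $a$. By Euclid's lemma $b$ divides a factor, and by the definition of $B$ it equals that factor. Since $b$ divides $a$, its source is contained in $X_0$. So $b$ is the first factor.

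(2) If $S$ meets every block, then $\langle S\rangle$ contains $B$, hence every irreducible, hence all of $T$.

Conversely, $T\setminus T_b$ is a transfer system. It contains the identities, it is closed under conjugation and divisors by the definition of $T_b$, and it is closed under composition by Euclid's lemma. So if $S$ misses $T_b$, then $\langle S\rangle\subseteq T\setminus T_b\ne T$. ∎

This proves Theorem A.

**Example.** Let $T$ consist of all arrows of $C_{p^2}$. The blocks are $\{(1,C_p),(1,C_{p^2})\}$ and $\{(C_p,C_{p^2})\}$. So there are two bases, each of size two.

**Remarks.** The proof of (1) shows that all arrows in a block have conjugate sources. Any two bases are therefore related by a bijection that preserves the source up to conjugacy. This contains the refined statement [A, Proposition 2.13].

The proof works unchanged for any finite meet-semilattice with a group action.

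The set $B$ itself is not new. Discarding composites, then restrictions, then conjugates is the "reverse Rubin algorithm" of [A, Construction 4.3]. It is stated there without proof, after Theorem A, as a way to find one basis. The new point is that $B$ controls every generating set.

## 3. Width

A proper subgroup $K$ is *meet-irreducible* if it is not the intersection of two strictly larger subgroups. Equivalently, there is a least subgroup $K^+$ strictly containing it.

**Theorem B.** *The width of $G$ is the number of conjugacy classes of meet-irreducible subgroups.*

*Proof.* Let $T$ consist of all arrows. Its irreducibles are the pairs $(K,L)$ with $K$ maximal in $L$. By Theorem 1, it suffices to show that $B$ consists of the arrows $(K,K^+)$.

If $(K,K^+)$ divides an irreducible $(X,Y)$, then $K=X\cap K^+$. This forces $X=K$, and then $Y=K^+$. So $(K,K^+)\in B$.

Conversely, given $(K,L)\in B$, choose $X$ maximal subject to $X\cap L=K$. Every subgroup strictly containing $X$ contains $L$, while $X$ does not. So $X$ is meet-irreducible and $(K,L)$ divides $(X,X^+)$. Hence $(K,L)=(X,X^+)$. ∎

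## 4. Complexity of abelian groups

Say that $(K,H)$ *obstructs* $(X,Y)$ if
$$K\le X,\qquad H\le Y,\qquad H\not\le X .$$
Following [LR], call a set of non-identity arrows *elevating* if no member obstructs another. The next lemma is essentially due to Luo and Rognerud. We include a direct proof.

**Lemma 2.** *If $G$ is abelian, then $\mathfrak c(G)$ is the largest size of an elevating set.*

*Proof.* For any $T$, the set $B$ has size $\mathfrak m(T)$. We show that it is elevating. Suppose $(K,H)\in B$ obstructs $(X,Y)\in B$. The arrow $(K,X\cap H)$ divides $(K,H)$, and the non-identity arrow $(X\cap H,H)$ divides $(X,Y)$. Both lie in $T$, and they compose to the irreducible $(K,H)$. So $K=X\cap H$. Thus $(K,H)$ divides $(X,Y)$, and the two are equal.

Conversely, let $S$ be elevating and let $a=(K,H)\in S$. The arrows $(X,Y)$ not obstructed by $a$ are those satisfying
$$K\le X\text{ and }H\le Y\ \Longrightarrow\ H\le X .$$
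This condition holds for identities. It passes to composites, by applying it twice. It passes to a divisor $(X\cap L,L)$, since $H\le X$ and $H\le L$ give $H\le X\cap L$. So these arrows form a transfer system, which contains $S\setminus\{a\}$ but not $a$. Hence $S$ is a basis of $\langle S\rangle$. ∎

## 5. Square-free cyclic groups

Let $G=C_{p_1\cdots p_n}$ with $n\ge1$ distinct primes, and identify its subgroups with the subsets of $\{1,\dots,n\}$. A non-identity arrow $(K,H)$ has *type* $(x,y)=(|K|,|H|)$, where $0\le x<y\le n$. The number of arrows of this type is
$$w(x,y)=\frac{n!}{x!\,(y-x)!\,(n-y)!}.$$

As in [A], a *rainbow* is a set of strictly nested types. Equivalently, no two distinct members satisfy $x\le x'$ and $y\le y'$. Its *weight* is the sum of $w$ over its members. Put
$$E_n=\sum_{i=0}^{\lfloor (n-1)/2\rfloor}\binom ni\binom{n-i}{i},\qquad O_n=\sum_{i=0}^{\lfloor n/2\rfloor-1}\binom ni\binom{n-i}{i+1}.$$
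The rainbow of all types with $x+y=n$ has weight $E_n$. The rainbows $x+y=n-1$ and $x+y=n+1$ each have weight $O_n$.

**Theorem C (with equality).** *The complexity $\mathfrak c(G)$ equals the largest weight of a rainbow. For $n=2,4,6$ this is $O_n$, attained only by the two rainbows $x+y=n\pm1$. For all other $n$ it is $E_n$, attained only by the rainbow $x+y=n$.*

*Proof.* **Step 1: reduction to rainbows.** The arrows whose types lie in a given rainbow form an elevating set. By Lemma 2, $\mathfrak c(G)$ is at least the weight of any rainbow.

For the converse we adapt Lubell's averaging argument [L]. Let $S$ be elevating. Take a uniformly random ordering $e_1,\dots,e_n$ of $\{1,\dots,n\}$. For each type $(x,y)$ put
$$a_{xy}=\bigl(\{e_2,\dots,e_{x+1}\},\ \{e_1,\dots,e_y\}\bigr).$$
The element $e_1$ lies in every target and in no source. So $a_{xy}$ obstructs $a_{x'y'}$ whenever $x\le x'$ and $y\le y'$. Hence $\{(x,y):a_{xy}\in S\}$ is a rainbow.

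Each $a_{xy}$ is uniform among the $w(x,y)$ arrows of its type, so the expected weight of this rainbow is $|S|$. Some rainbow therefore has weight at least $|S|$.

**Step 2: the largest weight is $\max(E_n,O_n)$.** Give a type the *depth* $s=x+(n-y)\in\{0,\dots,n-1\}$. Depths in a rainbow differ by at least $2$. Also
$$w(x,y)=\binom ns\binom sx\le u_s:=\binom ns\binom{s}{\lfloor s/2\rfloor},$$
with equality exactly when $|x+y-n|\le1$. The ratio
$$r_s=\frac{u_{s+1}}{u_s}=\frac{n-s}{\lfloor s/2\rfloor+1}$$
is strictly decreasing in $s$.

Among the sets $I\subseteq\{0,\dots,n-1\}$ containing no two adjacent integers, take any that maximizes $\sum_{s\in I}u_s$. Suppose successive members $s<t$ of $I$ have $t-s\ge3$. Then we may replace $s$ by $s+1$, or $t$ by $t-1$. Maximality gives $r_s\le1\le r_{t-1}$, a contradiction.

So the members of $I$ have one parity, and by maximality $I$ consists of all the even depths or all the odd depths. The corresponding sums are $E_n$ and $O_n$.

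In a heaviest rainbow, successive depths therefore differ by exactly $2$, which makes $x+y$ constant. Moreover $|x+y-n|\le1$. So it is one of the three rainbows listed above.

**Step 3: comparing $E_n$ and $O_n$.** Let $t_n(k)$ be the coefficient of $z^k$ in $(z^{-1}+1+z)^n$, and put $d_n(k)=t_n(k)-t_n(k+1)$. (The $d_n(0)$ are the Riordan numbers, which [A] also uses here.) The sums of $u_s$ over the even and the odd $s\in\{0,\dots,n\}$ are $t_n(0)$ and $t_n(1)$. Hence
$$E_n-O_n=d_n(0)-(-1)^n\binom{n}{\lfloor n/2\rfloor}.$$
Multiplying by $z^{-1}+1+z$ and using $t_n(-1)=t_n(1)$ gives
$$d_{n+1}(0)=d_n(1),\qquad d_{n+1}(k)=d_n(k-1)+d_n(k)+d_n(k+1)\quad(k\ge1).$$
Since $d_0=(1,0,0,\dots)$, we have $d_n(k)\ge0$ for all $k\ge0$. So $E_n>O_n$ for odd $n$.

For small even $n$ the recurrence gives:

| $n$ | $d_n(0),\ d_n(1),\ d_n(2)$ | $\binom{n}{n/2}$ |
|---|---|---|
| 2 | 1, 1, 1 | 2 |
| 4 | 3, 6, 6 | 6 |
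| 6 | 15, 36, 40 | 20 |
| 8 | 91, 232, 280 | 70 |

Thus $E_n<O_n$ for $n=2,4,6$.

If $(d_n(0),d_n(1),d_n(2))\ge(c,2c,2c)$ entrywise, then the recurrence gives the same bound for $n+1$ with $2c$ in place of $c$. By Pascal's rule, the largest binomial coefficient at most doubles from one row to the next. So for $n\ge8$,
$$d_n(0)\ge91\cdot2^{n-8}>70\cdot2^{n-8}\ge\binom n{\lfloor n/2\rfloor},$$
and $E_n>O_n$. ∎

## 6. The groups $C_{p^nq}$

**Theorem D.** *For distinct primes $p,q$, we have $\mathfrak c(C_{p^nq})=n+\lfloor n/2\rfloor+1$. This is $3k+1$ for $n=2k$, and $3k+2$ for $n=2k+1$.*

*Proof.* We use Lemma 2. Put $k=\lfloor n/2\rfloor$. The subgroup lattice is $\{0,\dots,n\}\times\{0,1\}$. It has three kinds of non-identity arrows:

- *bottom* arrows $(i,0)\to(j,0)$ with $i<j$;
- *top* arrows $(i,1)\to(j,1)$ with $i<j$;
- *diagonal* arrows $(i,0)\to(j,1)$ with $i\le j$.

Label a bottom arrow by $j$ and a top arrow by $i+1$. Of two distinct arrows with the same label, one obstructs the other. Indeed, the longer of two bottom arrows obstructs the shorter, the shorter of two top arrows obstructs the longer, and a bottom arrow obstructs a top arrow. The labels lie in $\{1,\dots,n\}$, so an elevating set has at most $n$ bottom and top arrows in total.

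The diagonal arrow with indices $(i,j)$ obstructs the one with indices $(i',j')$ whenever $i\le i'$ and $j\le j'$. So the diagonal arrows of an elevating set are strictly nested. Their lengths $j-i\in\{0,\dots,n\}$ differ by at least $2$, so there are at most $k+1$ of them. This gives the upper bound $n+k+1$.

For the lower bound, take all arrows whose four coordinates sum to $2k+1$. None is an identity. None obstructs another, since the other would have a larger sum. There are $n-k$ bottom arrows, $k$ top arrows and $k+1$ diagonal arrows, for a total of $n+k+1$. ∎

## 7. Elementary abelian groups

Let $p$ be prime and put $[m]=(p^m-1)/(p-1)$. Define $E_n(p)$ and $O_n(p)$ as in Section 5, using Gaussian binomial coefficients.

**Theorem E** (conjectured in [A, §8.2]). *The complexity of $(C_p)^n$ is $O_n(p)$ for $n=2,4$, and $E_n(p)$ for all other $n\ge1$.*

*Proof.* In Section 5, replace subsets by subspaces of $\mathbb F_p^n$ and cardinality by dimension. Let $e_1,\dots,e_n$ be a uniformly random ordered basis, and define $a_{xy}$ by taking spans. The group $\mathrm{GL}_n(\mathbb F_p)$ is transitive on the arrows of each type, so Step 1 holds as written. Step 2 holds with Gaussian coefficients and
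$$r_s=\frac{[n-s]}{[\lfloor s/2\rfloor+1]}.$$
It remains to find the sign of $E_n(p)-O_n(p)=\sum_{s=0}^{n-1}(-1)^su_s$.

For $n=1$ the sum is $1$. For $n=2$ it is $1-[2]<0$. For $n=4$ we have $u_2=u_3$, so it is $1-[4]<0$.

In the remaining cases, cancel the pair of equal adjacent terms shown in the table, if there is one. What remains is an alternating sum of a unimodal sequence. The last column gives the ratios of the peak's left and right neighbours, when present, to the peak.

| $n$ | cancel | peak | ratios |
|---|---|---|---|
| $3k,\ k\ge1$ | nothing | $u_{2k}$ | $[k]/[k+1],\ \ [k]/[k+1]$ |
| $3k+1,\ k\ge2$ | $u_{2k}=u_{2k+1}$ | $u_{2k+2}$ | $[k+1]/[k+2],\ \ [k-1]/[k+2]$ |
| $3k+2,\ k\ge1$ | $u_{2k+1}=u_{2k+2}$ | $u_{2k}$ | $[k]/[k+3],\ \ [k]/[k+1]$ |

Since $[m+1]>2[m]$, every ratio is less than $1/2$. So the peak, which has a plus sign, exceeds the sum of its neighbours. Each remaining tail, read outwards, is an alternating sum of decreasing terms that starts with a plus sign, and so is nonnegative. Hence $E_n(p)>O_n(p)$. ∎

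## References

[A] K. Adamyk, S. Balchin, M. Barrero, S. Scheirer, N. Wisdom and V. Zapata Castro, *On minimal bases in homotopical combinatorics*, arXiv:2506.11159 (2025).

[CG] B. Chakravarthy and S. Ghosh, *Minimal generating sets of transfer systems for more non-Abelian groups*, arXiv:2605.04780 (2026).

[L] D. Lubell, *A short proof of Sperner's lemma*, J. Combin. Theory 1 (1966), 299.

[LR] Y. Luo and B. Rognerud, *On the lattice of the weak factorization systems on a finite lattice*, arXiv:2410.06182 (2024).

[R] J. Rubin, *Detecting Steiner and linear isometries operads*, Glasgow Math. J. 63 (2021); arXiv:1903.08723.

[S] Y. J. F. Sulyma, *Transfer systems give matroids only for cyclic p-groups*, arXiv:2606.25180 (2026).
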